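\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,cite}
\usepackage[left=3cm,top=3.5cm,right=3cm,bottom=3.5cm]{geometry}

\def\p{\varphi}
\def\tp{\widetilde{\varphi}}
\def\tV{\widetilde{V}}
\def\tv{\widetilde{v}}
\def\tH{\widetilde{h}}
\def\ttau{\widetilde{\tau}}
\def\tn{\widetilde{n}}
\def\tpsi{\widetilde{\psi}}
\def\eq{{\rm eq}}
\def\ve{\varepsilon}
\def\CW{{\cal W}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Born Reciprocity and the Value of the\\ Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Bolognesi's trans-Planckian theory, the dual part of the action imitates dark energy provided that the length of inflation and the normalization of the scale factor take special values. We reformulate the theory with unimodular gravity on both manifolds. The generalized Fourier transform is then exactly unitary and the field equations respect the Bianchi identity. In the adiabatic limit, and with no initial cosmological constant, we prove that self-dual cosmologies exist for all values of the parameters. Each of them starts to accelerate exactly once and ends in de Sitter expansion. No inflation is needed. The final vacuum density has a universal lower bound. For a sufficiently dilute field it is
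$\rho_\Lambda = C\rho_\eq\, e^{-3/(2f)}(1+O(f))$ with $0.43<C<0.50$, whatever the mass of the field and the scale of the duality. Here $\rho_\eq$ is the matter density at matter-radiation equality and $f$ is the fraction of matter carried by the reciprocal field. The observed ratio $\rho_\Lambda/\rho_\eq$ corresponds to $f\simeq 0.065$.
\end{abstract}
\newpage

\section{Introduction}

The canonical commutation relations treat a coordinate and its momentum alike, while the actions that we use do not. Born proposed that a fundamental theory should restore the symmetry \cite{born}. Bolognesi has built a classical model of this idea, the trans-Planckian theory \cite{B12,B15}. Space-time and momentum space are two manifolds, each with its own metric and $U(1)$ gauge field. They share a scalar field, whose two representations are related by a generalized Fourier transform. The action is the sum of an ordinary action $S$ and of its copy $\widetilde S$ in momentum space.

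The main result of \cite{B15} is an explanation of dark energy. Inflation hides $\widetilde S$ for a long time. When $\widetilde S$ reappears it shifts the mass of dark matter, and the shift resembles a cosmological constant. The order of magnitude is right if the normalization of the scale factor is matched to the dark matter mass, and if inflation lasts just long enough to solve the horizon problem. Neither condition is derived. Moreover, the expansion history is taken as given, so an accelerating solution is not obtained. We will see that the equations used for the estimate cannot have one with diluting dark matter, because they conflict with the Bianchi identity.

We keep the matter content of the model and its reciprocity principle. We change the Fourier transform and make gravity unimodular. We then treat the two homogeneous universes with their full back-reaction. As in \cite{B15}, we work in the adiabatic limit, take the two universes to be identical, and put no cosmological constant in by hand. Under these assumptions we prove the following statements.
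\begin{enumerate}
\item A solution exists for every value of the parameters. Every solution passes from deceleration to acceleration exactly once, and its Hubble rate tends to a positive constant.
\item The final vacuum density obeys $\rho_\Lambda\geq k_*(f)\,\rho_\eq$, where $k_*$ is an explicit positive function of the matter fraction $f$ of the reciprocal field.
\item When the number of particles per comoving volume is small, $\widetilde S$ is suppressed at early times without inflation, and
\begin{equation}\label{main}
\rho_\Lambda = C\,\rho_\eq\, e^{-3/(2f)}\,\big(1+O(f)\big)\ ,\qquad 0.43<C<0.50\ .
\end{equation}
\end{enumerate}
The two tunings of \cite{B15} are thus replaced by one inequality. The ten orders of magnitude between $\rho_\eq$ and $\rho_\Lambda$ come from the exponential of a moderate number.

Several ingredients are known. Josset, Perez and Sudarsky showed that, in unimodular gravity, violations of energy conservation accumulate into a cosmological constant \cite{JPS}. This idea is essential for us. Sources for the violation have been sought in quantum gravity discreteness \cite{PS} and in couplings that depend on unimodular time \cite{Mag}. In a recent Hamiltonian model with a bath of oscillators \cite{PPR}, the final constant is proportional to a free coupling and to the Hubble rate at which dissipation is switched on. A logarithmic transfer law, taken as an input, is studied in \cite{CL}. Proposals that relate dark energy to a dual space appear in \cite{dual}, and $k$-essence relates it to the epoch of equality \cite{kess}. What is new here is that the transfer law is derived from reciprocity, and that its strength is set by the cosmological constant of the dual universe. Self-duality then becomes an equation for $\rho_\Lambda$, which contains no adjustable coupling or onset time.

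Section \ref{theory} defines the theory and Section \ref{cosmology} derives its cosmological equations. Section \ref{model} proves existence and acceleration. Section \ref{suppression} gives the lower bound and the suppression of the dual action. Section \ref{dark} obtains (\ref{main}), using an integral that is evaluated in Section \ref{prefactor}. We conclude in Section \ref{conclusion}.

\section{Unimodular Trans-Planckian Theory}
\label{theory}

We first explain why a change is needed. The dark energy estimate of \cite{B15} uses Einstein's equations with the tensor $T_{\mu\nu}$ of the action $S$ alone. It also uses the field equation $(\Box+m^2-\delta m^2)\p=0$, in which $\delta m^2$ comes from $\widetilde S$. For vanishing gauge field strength,
\begin{equation}
\nabla^\mu T_{\mu\nu}=(\Box\p^*+m^2\p^*)\nabla_\nu\p+{\rm c.c.}=\delta m^2\,\partial_\nu|\p|^2\ .
\end{equation}
The other components of the universe are separately conserved, so the Bianchi identity forces the right-hand side to vanish. Either the mass shift is zero or dark matter does not dilute. The origin of the conflict is that the Fourier transform depends on the metric, so that $\widetilde S$ does too when $\p(x)$ is held fixed.

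We now construct a transform for which the metric does drop out of $\widetilde S$. We set the duality scale $M$ to one. Let $y^\mu(x)=(\sigma,\vec y\,)$ be a global chart of space-time with range $\sigma>0$, and let $q^\mu(p)=(s,\vec q\,)$ be such a chart of momentum space. The boundaries $\sigma=0$ and $s=0$ will be the two big bangs. We require
\begin{equation}\label{unimod}
\sqrt{-g}=\det\frac{\partial y}{\partial x}\ ,\qquad \sqrt{-\widetilde g}=\det\frac{\partial q}{\partial p}\ .
\end{equation}
This is the parametrized form of unimodular gravity \cite{UG}. We also introduce two phases $\alpha(x)$ and $\widetilde\alpha(p)$, which transform like the phases of $\p$ and $\tp$. The generalized Fourier transform is
\begin{equation}\label{fourier}
\begin{aligned}
\tp(p)&=e^{i\widetilde\alpha(p)}\int d^4x\,\det\frac{\partial y}{\partial x}\;K\big(q(p),y(x)\big)\,e^{i\alpha(x)}\p^*(x)\ ,\\
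K(q,y)&=\frac{\sqrt{2/\pi}}{(2\pi)^{3/2}}\,\cos(s\sigma)\,e^{i\vec q\cdot\vec y}\ .
\end{aligned}
\end{equation}
It is covariant under the diffeomorphisms and gauge transformations of both manifolds. The kernel $K$ is symmetric and unitary. The inverse transform is therefore the same formula with the manifolds exchanged, and
\begin{equation}\label{parseval}
\int d^4x\sqrt{-g}\,|\p|^2=\int d^4p\sqrt{-\widetilde g}\,|\tp|^2\ .
\end{equation}
These properties hold exactly for any pair of metrics obeying (\ref{unimod}). No asymptotically flat region is needed.

The total action is $\mathbb S=S+\widetilde S$, where
\begin{equation}
S=\int d^4x\sqrt{-g}\left(-\frac{R}{16\pi G}-\frac{F^2}{4e_0^2}+\nabla_\mu\p^*\nabla^\mu\p-m^2|\p|^2\right)+S_{\rm fluid}
\end{equation}
and $\widetilde S$ is the same functional of the dual fields. Lagrange multipliers impose (\ref{unimod}). The term $S_{\rm fluid}$ describes radiation and the remaining pressureless matter. Each manifold has its own fluids, and only $\p$ is subject to (\ref{fourier}). By (\ref{parseval}) the two mass terms add up to a single one, with
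\begin{equation}
\mu^2=2m^2\ .
\end{equation}

The equations of the charts and of the phases follow from the other equations, by the Noether identities of the gauge symmetries. We may thus set $x=y$, $p=q$ and $\alpha=\widetilde\alpha=0$. Then $\widetilde S$ does not contain $g_{\mu\nu}$. Varying the metric at fixed determinant gives
\begin{equation}\label{tracefree}
R_{\mu\nu}-\tfrac14 R\,g_{\mu\nu}=8\pi G\left(T_{\mu\nu}-\tfrac14 T g_{\mu\nu}\right)\ ,
\end{equation}
where $T_{\mu\nu}$ comes from $S$ alone. The dual metric obeys the dual equation. The Bianchi identity now only asks that $\nabla^\mu T_{\mu\nu}$ be a gradient \cite{JPS}, and this is automatic in a homogeneous universe.

\section{Cosmology}
\label{cosmology}

Let $V=a^3$. In the unimodular chart the flat Friedmann metric is
\begin{equation}
V(\sigma)^{-2}d\sigma^2-V(\sigma)^{2/3}d\vec y^{\,2}\ ,\qquad d\sigma=V dt\ ,
\end{equation}
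so that $dV/d\sigma=3H$. The dual metric has the same form, with a function $\tV(s)$. We look for self-dual backgrounds. This means that $V$ and $\tV$ are the same function and that the two universes contain the same fluids.

Following \cite{B12,B15}, we obtain translational invariance from the flat connections $A_\mu=(0,\vec y\,)$ and $\widetilde A_\mu=(0,\vec q\,)$. We take
\begin{equation}
\p=e^{-3\pi i/8}e^{i\vec y^{\,2}/2}\,\psi(\sigma)\ ,\qquad
\tp=e^{-3\pi i/8}e^{i\vec q^{\,2}/2}\,\tpsi(s)\ ,
\end{equation}
with $\psi$ real. A Fresnel integral reduces (\ref{fourier}) to $\tpsi={\cal C}\psi$, where ${\cal C}$ is the unitary cosine transform. The spatial covariant derivatives vanish, and so do both $U(1)$ currents. The gauge field equations are therefore satisfied. The remaining equations are
\begin{gather}
(L+{\cal C}L\,{\cal C})\,\psi=\mu^2\psi\ ,\qquad L=-\partial_\sigma V^2\partial_\sigma\ ,\label{exact}\\
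\dot H=-4\pi G\left(2V^2\psi'^{\,2}+\tfrac43\,{\cal R}\,V^{-4/3}+{\cal B}\,V^{-1}\right)\ ,\label{hdot}
\end{gather}
together with the dual of (\ref{hdot}). The constants ${\cal R}>0$ and ${\cal B}\geq0$ measure the amounts of radiation and of pressureless fluid.

We now take the adiabatic limit, using Whitham's averaged action \cite{whitham}. Write $\psi$ as a slowly varying amplitude times $\cos\Theta(\sigma)$. By stationary phase, the field near $\sigma$ determines $\tpsi$ near $s=\Theta'(\sigma)$. There $\tpsi$ oscillates with frequency $\sigma$, and $\langle\tpsi^2\rangle|ds|=\langle\psi^2\rangle d\sigma$. The averaged matter action is
\begin{equation}
\int d\sigma\,\langle\psi^2\rangle\,D(\sigma,\Theta')\ ,\qquad
D(\sigma,s)=V(\sigma)^2s^2+\tV(s)^2\sigma^2-\mu^2\ .
\end{equation}
Varying the amplitude and the phase gives
\begin{equation}\label{whitham}
D=0\ ,\qquad \langle\psi^2\rangle=\frac{Q}{\partial_sD}\ ,\qquad \langle\tpsi^2\rangle=\frac{Q}{\partial_\sigma D}\ ,
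\end{equation}
where the constant $Q>0$ is the number of particles per comoving volume. These relations are symmetric in the two universes, so it is enough to solve the gravitational equation in one of them.

The curve $D=0$ pairs each of our epochs with an epoch of the dual universe. Define
\begin{equation}
r=\frac{\tV^2\sigma^2}{V^2s^2}\ ,\qquad \tn=\frac{d\ln\tV}{d\ln s}\ .
\end{equation}
The ratio $r$ compares the dual kinetic term with the ordinary one. On the curve we have $Vs=\mu/\sqrt{1+r}$ and $\partial_sD=2V^2s(1+\tn r)$. The source in (\ref{hdot}) is then
\begin{equation}\label{source}
2V^2\langle\psi'^{\,2}\rangle=\frac{Q\mu}{V}\,W\ ,\qquad W=\frac{1}{\sqrt{1+r}\,(1+\tn r)}\ .
\end{equation}
For $r\to0$ this is ordinary dust.

The adiabatic limit is our only approximation. It requires $\sigma s\gg1$, which holds when both Hubble rates are much smaller than $\mu$. At this order we also ignore the Bohr-Sommerfeld condition on the large area under the curve $D=0$. The approximation can be tested on the de Sitter background $V=3H\sigma$, where the two terms of (\ref{exact}) are equally important. The function $\sigma^{-1/2+i\nu}$ is an eigenfunction of $L$ with eigenvalue $9H^2(\nu^2+1/4)$, and ${\cal C}$ maps it to a multiple of its complex conjugate. It thus solves (\ref{exact}) when $18H^2(\nu^2+1/4)=\mu^2$. Equation (\ref{whitham}) gives the same amplitude and $18H^2\nu^2=\mu^2$, with a relative error of order $H^2/\mu^2$.

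It is convenient to use dimensionless quantities. We set
\begin{equation}
f=\frac{Q\mu}{{\cal B}+Q\mu}\ ,\qquad V_\eq=\left(\frac{{\cal R}}{{\cal B}+Q\mu}\right)^{3},\qquad
\rho_\eq=\frac{{\cal B}+Q\mu}{V_\eq}=\frac{3H_\eq^2}{8\pi G}\ ,
\end{equation}
and $v=V/V_\eq$, $h=H/H_\eq$. Equation (\ref{hdot}) becomes
\begin{equation}\label{dh}
-v\,\frac{dh^2}{dv}=\frac43\,v^{-4/3}+\frac{1-f+fW}{v}\ .
\end{equation}
Its integration constant is a bare cosmological constant. We set it to zero at the big bang, which is the analogue of the assumption $\Lambda_{\rm fund}=0$ of \cite{B15}. Then
\begin{equation}\label{friedmann}
h^2=v^{-4/3}+v^{-1}+\lambda(v)\ ,\qquad \lambda(v)=f\int_0^v\big(1-W(u)\big)\frac{du}{u^2}\ .
\end{equation}
The effective dark energy density is $\lambda\rho_\eq$, and we call its final value $\rho_\Lambda=k\rho_\eq$, with $k=\lambda(\infty)$.

Next we write $\sigma/V=\tau/(3H_\eq)$, that is
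\begin{equation}\label{tau}
\tau(v)=\frac1v\int_0^v\frac{du}{h(u)}\ .
\end{equation}
Let $\tv$ be the dual volume paired with $v$, and let $\ttau=\tau(\tv)$ and $\tH=h(\tv)$. The condition $D=0$ reads
\begin{equation}\label{curve}
\ve^2\,v^2\,\tv^2\,(\tau^2+\ttau^2)=1\ ,\qquad \ve=\frac{V_\eq^2}{3H_\eq\,\mu}\ .
\end{equation}
Since $r=\tau^2/\ttau^2$ and $\tn=\tH\ttau$, equation (\ref{source}) becomes
\begin{equation}\label{fixed}
W=\CW\ ,\qquad \CW\equiv\left(1+\frac{\tau^2}{\ttau^2}\right)^{-1/2}\left(1+\frac{\tau^2\,\tH}{\ttau}\right)^{-1}.
\end{equation}

From now on a solution is a function $W(v)$ on $(0,\infty)$, with values in $[0,1]$, for which the integral in (\ref{friedmann}) converges and (\ref{fixed}) holds. The only parameters are $0<f\leq1$ and $\ve>0$. The mass, the duality scale and the normalization of the scale factor enter only through $\ve$. At fixed $f$, $\rho_\eq$ and $\mu$ we have $\ve\propto Q^2$, so we call $\ve\to0$ the dilute limit.

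\section{Self-Dual Cosmological Model}
\label{model}

We begin with some properties that hold for any measurable $W$ with values in $[0,1]$ and finite $\lambda$, whether or not it satisfies (\ref{fixed}).

By (\ref{dh}), $h$ decreases strictly to $\sqrt k$, and $k\leq\lambda(1)+1$ is finite. By (\ref{friedmann}), $v^{2/3}h$ is increasing. The function $\tau$ is the running average of $1/h$, so it is strictly increasing and
\begin{equation}\label{basic}
\frac35\leq h\tau\leq1\ ,\qquad \tau\leq\min\left(v^{2/3},\ \tfrac23\,v^{1/2},\ k^{-1/2}\right)\ .
\end{equation}
For the first inequality we used $h(u)\leq h(v)(v/u)^{2/3}$ for $u\leq v$.

The left-hand side of (\ref{curve}) increases strictly from zero to infinity in each of $v$ and $\tv$. Hence $\tv$ is a continuous decreasing function of $v$, and our past is paired with the dual future. As $v$ grows, $\tau$ and $\tH$ increase while $\ttau$ decreases. It follows that $\CW$ is strictly decreasing, with $0<\CW<1$.

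We will often use the increasing concave function
\begin{equation}
\Gamma(r)=1-(1+r)^{-3/2}\ \leq\ \tfrac32\,r\ .
\end{equation}
From (\ref{basic}) we have $k\tau^2\leq\tau^2\tH/\ttau\leq r$, and therefore
\begin{equation}\label{sandwich}
\Gamma(k\tau^2)\ \leq\ 1-\CW\ \leq\ \Gamma(r)\ .
\end{equation}

We can now prove that a solution exists. This is not an initial value problem, because the early evolution depends on the late dual universe. We use Schauder's theorem, by which a continuous map of a non-empty compact convex subset of a Banach space into itself has a fixed point. Let ${\cal K}$ be the set of non-increasing functions with
\begin{equation}
0\leq1-W(v)\leq\min(1,A\,v^{4/3})\ ,
\end{equation}
where $A$ is a large constant. This set is convex, and it is compact in $L^1(e^{-v}dv)$ by Helly's selection theorem. For $W\in{\cal K}$, equation (\ref{friedmann}) gives $k\leq4A^{3/4}$.

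Let $v_0=\min(1,1/(\sqrt2\,\ve))$. If $v<v_0$ then $\tv>1$. Otherwise we would have $\tau,\ttau\leq1$, and the left-hand side of (\ref{curve}) would be at most $2\ve^2v^2<1$. For such $v$ we thus have $\tH^2\leq2+k$, and (\ref{basic}) and (\ref{sandwich}) give
\begin{equation}
1-\CW\ \leq\ \frac32\cdot\frac{25}{9}\,\tau^2\,\tH^2\ \leq\ \frac{25}{6}\left(2+4A^{3/4}\right)v^{4/3}\ .
\end{equation}
For large $A$ the right-hand side is less than $Av^{4/3}$. For $v\geq v_0$ we have $Av^{4/3}\geq1$ once $A\geq v_0^{-4/3}$. So $W\mapsto\CW$ maps ${\cal K}$ into itself.

If $W_j\to W$ in ${\cal K}$, dominated convergence shows that $\lambda_j$, $h_j$ and $\tau_j$ converge locally uniformly on $(0,\infty)$. The root $\tv_j(v)$ of (\ref{curve}) converges by strict monotonicity. Then $\CW_j\to\CW$ pointwise, and hence in $L^1(e^{-v}dv)$. The map is continuous, and \emph{a solution exists for all $f$ and $\ve$}. We do not claim that it is unique. Everything below applies to every solution.

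On a solution $W<1$, so $\lambda$ increases strictly and $k>0$. The Hubble rate tends to
\begin{equation}
H_\infty=\sqrt k\,H_\eq>0\ .
\end{equation}
Using $\ddot a/a=H^2+\dot H$ and (\ref{dh}), we find
\begin{equation}
\frac{2v}{H_\eq^2}\,\frac{\ddot a}{a}=2v\lambda+3f(1-W)-1-2v^{-1/3}\ .
\end{equation}
The right-hand side increases strictly from $-\infty$ to $+\infty$. Thus \emph{every solution starts to accelerate exactly once and ends in de Sitter expansion}. The sign of the cosmological constant is a consequence of the equations.

\section{Lower Bound and Suppression}
\label{suppression}

We compare a solution with the $\Lambda$CDM universe that has the same final vacuum density. Define
\begin{equation}
h_k^2=v^{-4/3}+v^{-1}+k\ ,\qquad \tau_k(v)=\frac1v\int_0^v\frac{du}{h_k(u)}\ ,
\end{equation}
and
\begin{equation}\label{Phi}
\Phi(k)=\frac1k\int_0^\infty\Gamma\big(k\,\tau_k(v)^2\big)\frac{dv}{v^2}\ .
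\end{equation}
This function contains no parameters. The quantity $\Gamma(k\tau^2)/k$ decreases with $k$ and increases with $\tau$, while $\tau_k$ decreases with $k$. It is also bounded by $\min(\frac32v^{4/3},1/k)$. So $\Phi$ is continuous and strictly decreasing, and it vanishes as $k\to\infty$. We show in Section \ref{prefactor} that it diverges as $k\to0$. There is then a unique $k_*(f)>0$ with $\Phi(k_*)=1/f$.

Since $\lambda\leq k$, we have $h\leq h_k$ and $\tau\geq\tau_k$. Inserting the first inequality of (\ref{sandwich}) in (\ref{friedmann}) gives $k\geq fk\,\Phi(k)$. We can divide by $k$, because $k>0$. The result is
\begin{equation}\label{floor}
\Phi(k)\leq\frac1f\ ,\qquad\mbox{that is}\qquad \rho_\Lambda\geq k_*(f)\,\rho_\eq\ .
\end{equation}
This holds for every $\ve$. No choice of the mass or of the normalization of the scale factor can make the cosmological constant smaller.

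The same bound controls the dual action. We introduce
\begin{equation}\label{xizeta}
v_*=\frac{(k_*/2)^{1/4}}{\ve^{1/2}}\ ,\qquad \xi=k_*\,\tau_{k_*}(v_*)^2<1\ ,\qquad \zeta=\frac{1}{k_*v_*}\ .
\end{equation}
These are explicit functions of $f$ and $\ve$. In the dilute limit $v_*\to\infty$, $\xi\to1$ and $\zeta\to0$.

From (\ref{curve}) and $\tau^2,\ttau^2\leq1/k$ we get $v\tv\geq\sqrt{k/2}/\ve\geq v_*^2$. Therefore $v\leq v_*$ implies $\tv\geq v_*$. The product $k\tau_k(v)^2$ increases with both $k$ and $v$, so $k\ttau^2\geq k\tau_k(v_*)^2\geq\xi$. We conclude that
\begin{equation}\label{suppress}
r\ \leq\ \frac{k\tau^2}{\xi}\ \leq\ \frac1\xi\,\frac{H_\infty^2}{H^2}\qquad\mbox{for}\quad v\leq v_*\ .
\end{equation}
The dual kinetic term is thus negligible whenever $H\gg H_\infty$. The dual mass term needs no suppression, because by (\ref{parseval}) it is an ordinary mass term.

In \cite{B15} the suppression required the dual field to lie in a dual inflationary stage. Here it lies in the dual de Sitter stage, which the equations produce by themselves. The dual term becomes important when $H$ is of order $H_\infty$, so its reappearance and the onset of acceleration coincide automatically.

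\section{Dark Energy}
\label{dark}

A rough argument shows what to expect. In the dilute limit $\ttau^2\simeq1/k$, and in the matter era $\tau^2\simeq4v/9$. Then $1-W\simeq\frac23kv$, and (\ref{friedmann}) gives
\begin{equation}\label{log}
\lambda\simeq2fk\,\ln\frac{a}{a_\eq}\ .
\end{equation}
The factor $k$ on the right is the vacuum density of the dual universe. The growth stops at $v\sim1/k$, where $\lambda$ must have reached the same value $k$. This requires $\frac23f\ln(1/k)\simeq1$, which is the exponential in (\ref{main}).

To prove it, we need an upper bound on $k$ that matches (\ref{floor}). We use the variable $z=kv$, in terms of which
\begin{equation}\label{norm}
\frac1f=\int_0^\infty(1-W)\frac{dz}{z^2}\ .
\end{equation}
From (\ref{basic}) we have $k\tau^2\leq\min(4z/9,1)$. Since $\Gamma(1)<2/3$, this gives
\begin{equation}\label{Gbound}
\Gamma(k\tau_k^2)\leq\Gamma(k\tau^2)\leq\tfrac23\min(z,1)\ .
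\end{equation}
For $v\leq v_*$, equations (\ref{sandwich}) and (\ref{suppress}) and the concavity of $\Gamma$ give $1-W\leq\Gamma(k\tau^2)/\xi$. The range $v>v_*$ contributes at most $1/(kv_*)\leq\zeta$ to (\ref{norm}). Hence
\begin{equation}\label{step1}
\frac1f\leq\frac1\xi\int_0^\infty\Gamma(k\tau^2)\frac{dz}{z^2}+\zeta\ .
\end{equation}

It remains to compare $\tau$ with $\tau_k$. The same estimates bound the vacuum energy that has still to be generated:
\begin{equation}
\frac{k-\lambda}{k}=f\int_z^\infty(1-W)\frac{dz'}{z'^2}\leq f\left(\frac{2\,\ell(z)}{3\xi}+\zeta\right)\ .
\end{equation}
Here $\ell(z)=1-\ln z$ for $z\leq1$, and $\ell(z)=1/z$ for $z\geq1$. We also have $k/h^2\leq\min(z,1)$. Therefore
\begin{equation}\label{history}
1\leq\frac{h_k^2}{h^2}=1+\frac{k-\lambda}{h^2}\leq1+f\gamma\,\beta(z)\ ,\qquad \gamma=\frac{2}{3\xi}+\zeta\ ,
\end{equation}
where $\beta(z)=z(1-\ln z)$ for $z\leq1$ and $\beta(z)=1$ for $z\geq1$. The function $\beta$ is non-decreasing, so (\ref{tau}) gives $\tau^2\leq(1+f\gamma\beta)\,\tau_k^2$. Using concavity again, together with (\ref{Gbound}),
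\begin{equation}
\int_0^\infty\Gamma(k\tau^2)\frac{dz}{z^2}\leq\Phi(k)+\frac23f\gamma\int_0^\infty\min(z,1)\,\beta(z)\frac{dz}{z^2}=\Phi(k)+2f\gamma\ .
\end{equation}
Combining this with (\ref{step1}) and (\ref{floor}), we find that every solution satisfies
\begin{equation}\label{twosided}
\xi\left(\frac1f-\zeta\right)-2f\gamma\ \leq\ \Phi(k)\ \leq\ \frac1f\ .
\end{equation}

This is our main result, and it holds for all $f$ and $\ve$. In the dilute limit the left-hand side tends to $1/f-4f/3$. For $f<\sqrt3/2$ the ratio $k$ then stays bounded, and each of its limit points obeys
\begin{equation}\label{dilute}
\frac1f-\frac{4f}{3}\ \leq\ \Phi(k)\ \leq\ \frac1f\ .
\end{equation}
In the next section we prove that
\begin{equation}\label{asym}
\Phi(k)=\frac23\ln\frac1k+c+O(k^{1/4})\qquad(k\to0)\ ,
\end{equation}
with $-0.56<c<-0.465$. For small $f$ we obtain
\begin{equation}\label{final}
\frac{\rho_\Lambda}{\rho_\eq}=C\,\exp\left(-\frac{3}{2f}+2\theta f\right)\left(1+O\big(e^{-3/(8f)}\big)\right)\ ,
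\end{equation}
with $0\leq\theta\leq1$ and $C=e^{3c/2}$, so that $0.43<C<0.50$. This proves (\ref{main}). It also shows that the lower bound (\ref{floor}) is reached up to a factor $1+O(f)$.

The dilute limit is a one-sided condition. Since $\zeta=2^{1/4}(\ve/k_*^{5/2})^{1/2}$, it asks that $\ve$ be small compared with $k_*^{5/2}$. Once this is so, the value of $\ve$ drops out of the answer. The answer is also insensitive to the earliest times, when the adiabatic approximation fails. Indeed (\ref{basic}), (\ref{sandwich}) and (\ref{suppress}) give
\begin{equation}
\frac{\lambda}{k}\leq\frac{9f}{2\xi}\,\frac{a}{a_\eq}\qquad\mbox{for}\quad v\leq v_*\ .
\end{equation}
The late times paired with the dual big bang lie at $v>v_*$, and contribute at most a fraction $f\zeta$ of $k$.

Let us put in numbers. With $\Omega_m\simeq0.315$ and $a_{\rm now}/a_\eq\simeq3400$ \cite{planck}, we have
\begin{equation}
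k\simeq\frac{\Omega_\Lambda}{\Omega_m}\left(\frac{a_\eq}{a_{\rm now}}\right)^3\simeq5.5\times10^{-11}\ .
\end{equation}
Then (\ref{asym}) gives $\Phi(k)\simeq15.2$ to $15.3$, and (\ref{dilute}) gives
\begin{equation}
f\simeq0.065\ .
\end{equation}
The dependence on the observational input is only logarithmic. A ten percent change of $f$ corresponds to a factor of about ten in $\rho_\Lambda$. By (\ref{floor}), a self-dual universe needs $f\lesssim0.066$ for any $\ve$. The reciprocal field is therefore a minor component of the dark matter, and not all of it as in \cite{B15}.

By (\ref{history}), in the dilute limit $H^2$ differs from the $\Lambda$CDM function at the same scale factor by a fraction at most $2f/3$. This is about two percent in $H$, at all times. The deviation has a definite sign, since $\lambda$ grows. The effective equation of state $w=-1-d\ln\lambda/d\ln v$ is below $-1$, although the total source obeys the null energy condition. In the matter era, to leading logarithmic order, (\ref{log}) gives
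\begin{equation}
w\simeq-1-\frac{1}{3\ln(a/a_\eq)}\ .
\end{equation}

\section{More on the Prefactor}
\label{prefactor}

We now prove (\ref{asym}). We split the integral (\ref{Phi}) in the matter era, at $z_1=k^{1/4}$, which is $v_1=k^{-3/4}$.

For $v\leq v_1$ we have $1\leq h_k^2/h_0^2\leq1+z$, where the subscript $0$ denotes $k=0$. Thus $\Gamma(k\tau_k^2)=\frac32k\tau_0^2\,(1+O(z))$. Up to an error $O(z_1)$, this range contributes $J(v_1)$, where
\begin{equation}
J(v)=\frac32\int_0^v\tau_0(u)^2\,\frac{du}{u^2}\ .
\end{equation}
With $b=\sqrt{1+v^{1/3}}$ we have
\begin{equation}
\begin{aligned}
v\,\tau_0&=6\int_1^b(t^2-1)^4dt=6\,(b-1)^5P(b+1)\ ,\\
P(t)&=\frac{t^4}{9}+\frac{t^3}{9}+\frac{2t^2}{21}+\frac{4t}{63}+\frac{8}{315}\ .
\end{aligned}
\end{equation}
An integration by parts gives
\begin{equation}
J(v)=-\frac{\tau_0^2}{2v}+36\int_2^{b+1}P(t)\,\frac{dt}{t^5}=\frac23\ln v+c_r+O(v^{-1/3})\ ,
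\end{equation}
with
\begin{equation}
c_r=-\frac29+\frac{533}{210}-4\ln2=-0.4567\ldots
\end{equation}

For $z\geq z_1$ we compare with a universe that has no radiation. We have
\begin{equation}
\sqrt k\,\tau_k=\frac1z\int_0^z\frac{du}{\sqrt{1+u^{-1}+k^{1/3}u^{-4/3}}}\ ,\qquad
X(z)\equiv\frac1z\int_0^z\frac{du}{\sqrt{1+u^{-1}}}\ .
\end{equation}
The two integrands differ by at most $\frac12k^{1/3}\min(u^{1/6},1)$, and $X\leq\min(z^{1/2},1)$. Hence
\begin{equation}
0\leq\Gamma(X^2)-\Gamma(k\tau_k^2)\leq\tfrac32\,k^{1/3}\min(z^{2/3},1)\ .
\end{equation}
Replacing $k\tau_k^2$ by $X^2$ then costs $O(k^{1/3}z_1^{-1/3})=O(k^{1/4})$. Since $\Gamma(X^2)=\frac23z+O(z^2)$ at small $z$, this range contributes $-\frac23\ln z_1+c_\Lambda+O(k^{1/4})$, where
\begin{equation}\label{cL}
c_\Lambda=\int_0^\infty\left(\Gamma(X^2)-\frac{2z}{3(1+z)}\right)\frac{dz}{z^2}\ .
\end{equation}
The sum of the two ranges is (\ref{asym}), with $c=c_r+c_\Lambda$.

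We bound $c_\Lambda$ by means of
\begin{equation}\label{Xbounds}
\frac{4z/9}{1+3z/5}\ \leq\ X^2\ \leq\ \frac{4z/9}{1+4z/9}\equiv Y^2\ .
\end{equation}
The first is Jensen's inequality for $X=\frac23\sqrt z\int_0^1(1+zt)^{-1/2}\,\frac32\sqrt t\,dt$, where the mean of $t$ is $3/5$. The second follows from $(zY)'\geq(zX)'$. This is equivalent to $(27+8z)^2(1+z)\geq(9+4z)^3$, and the difference of the two sides is $189z+64z^2$.

If $X^2$ is replaced by $\frac49z/(1+\kappa z)$, the integral (\ref{cL}) is elementary. It equals
\begin{equation}
\frac23\ln9+\frac49\left(\frac{1}{t+1}+\frac2t+\frac32\ln\frac{t-1}{t+1}-\frac52\right)\ ,\qquad t=\sqrt{1+\frac{4}{9\kappa}}\ .
\end{equation}
The values $\kappa=3/5$ and $\kappa=4/9$ give $-0.103<c_\Lambda<-0.0088$. Therefore $-0.56<c<-0.465$, as claimed.

\section{Conclusion}
\label{conclusion}

With unimodular gravity on both manifolds, Born reciprocity is an exact symmetry of an action with consistent gravitational equations. In the adiabatic limit, every self-dual cosmology that starts without a cosmological constant acquires a positive one. The de Sitter stage of each universe hides the dual action in the other, and it also fixes the rate at which vacuum energy is generated there. In the dilute limit this closed loop determines $\rho_\Lambda/\rho_\eq$ in terms of a single matter fraction. The conditions of \cite{B15} on the number of e-folds and on the dark matter mass are no longer needed.

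Some inputs remain. The vanishing of the initial integration constant is assumed, and so is the restriction of the Fourier transform to one species. The fraction $f$ and the density $\rho_\eq$ are not predicted. The dilute condition, which for the observed $k$ means $\ve\ll10^{-26}$, is an inequality on the initial state that we have not explained. The model does not generate inflation.

Our proofs concern the homogeneous adiabatic equations. We have not bounded the error of the adiabatic approximation in general, and we have not fitted the model to data. The main open problem is the behaviour of inhomogeneous perturbations, for which the integrability condition of unimodular gravity is no longer automatic.

\begin{thebibliography}{99}

\bibitem{born}
M.~Born, Proc.\ Roy.\ Soc.\ A {\bf 165} (1938) 291; Rev.\ Mod.\ Phys.\ {\bf 21} (1949) 463.

\bibitem{B12}
S.~Bolognesi, ``On the possibility of a trans-Planckian duality,'' arXiv:0908.3034; ``A cosmology of a trans-Planckian theory and dark energy,'' Int.\ J.\ Mod.\ Phys.\ D {\bf 23} (2014) 1450046, arXiv:1207.5514.

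\bibitem{B15}
S.~Bolognesi, ``Born reciprocity and cosmic accelerations,'' arXiv:1506.02187.

\bibitem{JPS}
T.~Josset, A.~Perez and D.~Sudarsky, Phys.\ Rev.\ Lett.\ {\bf 118} (2017) 021102, arXiv:1604.04183.

\bibitem{PS}
A.~Perez and D.~Sudarsky, ``Dark energy from quantum gravity discreteness,'' Phys.\ Rev.\ Lett.\ {\bf 122} (2019) 221302.

\bibitem{Mag}
J.~Magueijo, ``Evolving laws and cosmological energy,'' arXiv:2306.08390.

\bibitem{PPR}
P.~Pellecchia, A.~Perez and S.~Ribisi, ``Dark energy genesis: modeling dissipative effects in primordial cosmology,'' arXiv:2607.03272.

\bibitem{CL}
M.~Cruz and S.~Lepe, ``The logotropic dark fluid as an energy diffusion in unimodular gravity,'' arXiv:2609.21006.

\bibitem{dual}
A.~A.~Tseytlin, Phys.\ Rev.\ Lett.\ {\bf 66} (1991) 545;
L.~N.~Chang, D.~Minic and T.~Takeuchi, arXiv:1004.4220;
P.~Berglund, T.~H\"ubsch and D.~Mini\'c, arXiv:1905.08269;
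S.~Ran, arXiv:2511.20907.

\bibitem{kess}
C.~Armendariz-Picon, V.~Mukhanov and P.~J.~Steinhardt, Phys.\ Rev.\ Lett.\ {\bf 85} (2000) 4438, astro-ph/0004134.

\bibitem{UG}
W.~G.~Unruh, Phys.\ Rev.\ D {\bf 40} (1989) 1048;
M.~Henneaux and C.~Teitelboim, Phys.\ Lett.\ B {\bf 222} (1989) 195;
K.~V.~Kucha\v r, Phys.\ Rev.\ D {\bf 43} (1991) 3332.

\bibitem{whitham}
G.~B.~Whitham, J.\ Fluid Mech.\ {\bf 22} (1965) 273.

\bibitem{planck}
N.~Aghanim {\it et al.} (Planck Collaboration), Astron.\ Astrophys.\ {\bf 641} (2020) A6, arXiv:1807.06209.

\end{thebibliography}

\end{document}
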